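\documentclass[10pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,indentfirst,cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Claim}{Claim}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\vv}{\mathbf v}
\newcommand{\MR}{\xrightarrow[\mathrm{MR}]{}}

\begin{document}

\title{Short proofs of canonical theorems in geometric Ramsey theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Geh\'er, Sagdeev and T\'oth proved that every coloring of $\R^3$, with any number of colors, contains a monochromatic or a rainbow copy of any given acute triangle. We prove this in a few lines, using a configuration of five points and no earlier results. A variant of the argument covers all non-degenerate triangles; for obtuse ones, the best general result was in $\R^4$. We also derive the other two theorems of these authors, on hypercubes and on finite sets in the maximum norm, from Ramsey's theorem alone.
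\end{abstract}

\textbf{Key words:} Euclidean Ramsey theory, canonical Ramsey theorem, rainbow triangles

\textbf{Mathematics Subject Classification:} 05D10, 05C55

\section{Introduction}

If the number of colors is unrestricted, then no monochromatic configuration of two or more points can be guaranteed. \textit{Canonical} Ramsey theory, which goes back to Erd\H os and Rado~\cite{ER50}, asks which color patterns survive. In geometry, the natural alternative to a monochromatic set is a \textit{rainbow} one, in which no color is repeated. We write $\R^n \MR A$ if every coloring of $\R^n$, with an arbitrary set of colors, contains an isometric copy of $A$ that is monochromatic or rainbow. Polytopes are identified with their vertex sets, and all triangles are non-degenerate.

Euclidean Ramsey theory was founded by Erd\H os, Graham, Montgomery, Rothschild, Spencer and Straus~\cite{EGMRSS}, and its canonical branch by Mao, Ozeki and Wang~\cite{MOW}. Cheng and Xu~\cite{CX} showed that $\R^3 \MR T$ for right triangles $T$, and that some dimension suffices for each acute triangle. Our main subject is the following theorem.

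\begin{Theorem}[Geh\'er, Sagdeev, T\'oth~\cite{GST}] \label{acute}
If $T$ is an acute triangle, then $\R^3 \MR T$.
\end{Theorem}

The proof in~\cite{GST}, the only one we are aware of, has three stages. It moves a red--blue pair across tetrahedra with faces congruent to $T$. It then shows that the rotations about two skew lines generate all orientation-preserving isometries, whence only two colors occur. Finally, it invokes the two-color theorem~\cite[Theorem~8]{EGMRSS}. We keep the tetrahedron and dispense with the other two stages. The observation is that \textit{the colors on one face determine the color of the opposite vertex}, so two such tetrahedra with a common face have apexes of the same color.

Gluing two simplices to force equal colors is the idea behind the Moser spindle~\cite{MM}. The concluding chain of equal segments is standard, see~\cite{CX,GST}. Rauch-M\"uller and Sagdeev~\cite{RS} follow the same general scheme for $36$ particular triangles in the plane, where they verify the forcing by computer.

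For obtuse triangles the tetrahedron does not exist. Fang, Ge, Shu, Xu, Xu and Yang~\cite{Fang} proved that $\R^4 \MR T$ in this case, and this is still the general bound quoted in~\cite{RS,Sag}. Replacing the common face by an odd closed walk, we obtain the following statement, which appears to be new.

\begin{Theorem} \label{all}
If $T$ is any triangle, then $\R^3 \MR T$.
\end{Theorem}

The paper~\cite{GST} contains two further theorems. Denote by $I^m$ the unit hypercube of dimension $m$, and by $\R^n_\infty$ the space $\R^n$ with the norm $\|\x\|_\infty=\max_i|x_i|$. In Theorem~\ref{max}, all distances are measured in this norm.

\begin{Theorem}[Geh\'er, Sagdeev, T\'oth~\cite{GST}] \label{cube}
If $m\in\N$, then $\R^n \MR I^m$ for some $n$.
\end{Theorem}

\begin{Theorem}[Geh\'er, Sagdeev, T\'oth~\cite{GST}] \label{max}
If $M\subset\R^d$ is finite, then $\R^n_\infty \MR M$ for some $n$.
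\end{Theorem}

Theorem~\ref{cube} was originally proved by a probabilistic argument and two inductions. Longer arguments of Shaw~\cite{Shaw1,Shaw2} extend it to cuboids and to products of simplices. Sagdeev~\cite{Sag} has announced an extension to all Ramsey sets, which rests on their recent classification and on the Hales--Jewett theorem. Theorem~\ref{max} was deduced from the canonical Hales--Jewett theorem of Pr\"omel and Voigt~\cite{PV}. We obtain both from one lemma, a weak form of the Erd\H os--Rado theorem, whose short proof is included. The only outside result used in this paper is Ramsey's theorem, and it is not needed for triangles.

\medskip
\noindent\textbf{Paper outline.}
Section~\ref{Sec2} treats Theorems~\ref{acute}, \ref{all} and~\ref{cube}, in this order. Section~\ref{Sec3} is devoted to Theorem~\ref{max}, and Section~\ref{Sec4} discusses the limits of the arguments.

\section{Euclidean norm} \label{Sec2}

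A \textit{$d$-chain} is a finite sequence of points with distance $d$ between consecutive terms. For every $d>0$, any two points of $\R^3$ are joined by a $d$-chain: cut the segment between them into pieces shorter than $2d$, and erect an isosceles triangle with legs $d$ on each piece.

\subsection{Acute triangles -- proof of Theorem~\ref{acute}}

Let $a,b,c$ be the sides of $T$. As $T$ is acute, there are $x,y,z>0$ with
\[
2x^2=b^2+c^2-a^2,\qquad 2y^2=c^2+a^2-b^2,\qquad 2z^2=a^2+b^2-c^2.
\]
The points $(0,0,0)$, $(0,y,z)$, $(x,0,z)$, $(x,y,0)$ are alternate vertices of a box with face diagonals $a,b,c$. Thus they span a non-degenerate tetrahedron whose four faces are congruent to $T$. Reflect one vertex in the plane of the opposite face, and let $d>0$ be the distance between this vertex and its image.

Suppose that some coloring of $\R^3$ has neither a monochromatic nor a rainbow copy of $T$. Any two points $A,B$ at distance $d$ are the apexes of two copies of our tetrahedron with a common face $XYZ$. This face has exactly two colors, say, $X$ and $Y$ are red and $Z$ is blue. Since $AXY$ is not monochromatic, $A$ is not red. Since $AXZ$ is not rainbow, $A$ is therefore blue. For the same reasons, $B$ is blue.

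So any two points at distance $d$ have the same color. Following $d$-chains, we see that the whole space is monochromatic, a contradiction. \qed

\subsection{Arbitrary triangles -- proof of Theorem~\ref{all}}

Let $a\le b\le c$ be the sides of $T$. Two steps below, the alternation of colors and the use of chains on a sphere, also occur in~\cite[Section~2]{Fang}. The new ingredient is the following lemma, which closes up a walk after an odd number of steps.

\begin{Lemma} \label{walk}
There is $d\in(0,2a)$ with the following property. Whenever $|AB|=d$ and $|XA|=|XB|\in\{a,b,c\}$, there are points $X=X_0,X_1,\dots,X_\ell=X$, with $\ell$ odd, such that all the triangles $AX_iX_{i+1}$ and $BX_iX_{i+1}$ are congruent to $T$.
\end{Lemma}

\begin{proof}
Let $h$ be the altitude of $T$ onto the side $c$. It is the shortest altitude, and its foot is interior to that side, so $h<a$. For $t\in[0,h]$, put $A=(0,0,t)$ and $B=(0,0,-t)$. Let $O$ be the origin and $\Pi$ be the horizontal plane through $O$. For $s\in\{a,b,c\}$, the points at distance $s$ from both $A$ and $B$ in $\Pi$ form a circle $C_s$ with center $O$ and radius $\sqrt{s^2-t^2}>0$.

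No altitude of $T$ is shorter than $t$. Hence we can place $T$ with any chosen vertex at $A$ and the opposite side in $\Pi$. Let $\alpha(t),\beta(t),\gamma(t)\in[0,\pi]$ be the angles subtended at $O$ by the sides $a,b,c$, respectively, in these three placements. By the law of cosines, they are well defined and continuous in $t$; for instance,
\[
\cos\gamma(t)=\frac{a^2+b^2-c^2-2t^2}{2\sqrt{(a^2-t^2)(b^2-t^2)}}.
\]

Put $\sigma=\alpha+\beta+\gamma$. At $t=0$ the summands are the angles of $T$, so $\sigma(0)=\pi$. At $t=h$ the point $O$ is the foot of the altitude onto the side $c$, so $\gamma(h)=\pi$. If $a=c$, then $\alpha(h)=\pi$ as well. If $a<c$, then the altitude onto the side $a$ is longer than $|AO|=h$, so the line of that side misses $O$, and $\alpha(h)>0$. In both cases $\sigma(h)>\pi$. Fractions with odd denominators are dense in $\R$, so we can fix $t\in(0,h)$ such that $\sigma(t)=2\pi p/q$ with $p,q\in\N$ and $q$ odd. Set $d=2t$.

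Start on $C_a$ and move to $C_b$, to $C_c$, and back to $C_a$, turning counterclockwise about $O$ by $\gamma(t)$, $\alpha(t)$ and $\beta(t)$, respectively. The three steps have lengths $c$, $a$ and $b$, so each of them forms a copy of $T$ with $A$, and also with $B$. After $q$ rounds we have turned by $2\pi p$, and the walk closes up. Its length $3q$ is odd. Rotating it about $O$, we can make it pass through any given $X\in C_a\cup C_b\cup C_c$.
\end{proof}

Fix this $d$, and suppose that some coloring of $\R^3$ has neither a monochromatic nor a rainbow copy of $T$. Two vertices of a copy of $T$ then share a color, say, red. Let $s\in\{a,b,c\}$ be their distance.

\begin{Claim} \label{sphere}
If $X$ and $A$ are red and $|XA|=s$, then the sphere $\mathcal S$ with center $X$ and radius $s$ is entirely red.
\end{Claim}

\begin{proof}
Let $B\in\mathcal S$ with $|AB|=d$, and suppose that $B$ has another color, say, blue. Take the walk given by Lemma~\ref{walk}. If $X_i$ is red, then $X_{i+1}$ is blue, because $AX_iX_{i+1}$ is not monochromatic and $BX_iX_{i+1}$ is not rainbow. Symmetrically, if $X_i$ is blue, then $X_{i+1}$ is red. Since $X_0$ is red, the two colors alternate along an odd closed walk, which is impossible. So $B$ is red, and by repetition, so is every $d$-chain in $\mathcal S$ that starts at $A$.

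These chains reach all of $\mathcal S$. Indeed, let $P,Q\in\mathcal S$ be close to each other. Along the great circle equidistant from them, the distance to $P$ ranges from almost $0$ to almost $2s$. As $0<d<2s$, some point of $\mathcal S$ is at distance $d$ from both $P$ and $Q$, provided that $|PQ|$ is below a threshold depending only on $d$ and $s$. Any two points of $\mathcal S$ are linked by finitely many such close pairs.
\end{proof}

Take a red pair $X,A$ at distance $s$. Applying Claim~\ref{sphere} at each term in turn, we see that every $s$-chain starting at $X$ is red. Hence the whole space is red, a contradiction. \qed

\subsection{Hypercubes -- proof of Theorem~\ref{cube}}

Write $[n]=\{1,\dots,n\}$. Ramsey's theorem~\cite{Ram} says that for all $p,r,N\in\N$ there is $n$ such that, whenever the $p$-subsets of $[n]$ are split into $r$ classes, some $N$-subset of $[n]$ has all its $p$-subsets in one class.

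The next lemma is a weak form of the Erd\H os--Rado theorem~\cite{ER50}, and its proof is the usual argument with order types. We denote the $i$-th smallest elements of sets $S$ and $S'$ by $s_i$ and $s'_i$.

\begin{Lemma} \label{ER}
For all $\ell\ge k\ge1$ there is $n$ with the following property. For every coloring of the $k$-subsets of $[n]$, there are $H=\{h_1<\dots<h_\ell\}\subset[n]$ and $D\subset[k]$ such that any two $k$-subsets $S,S'$ of $H$ have
\begin{itemize}
\item[\rm(i)] the same color, if $s_i=s'_i$ for all $i\in D$;
\item[\rm(ii)] different colors, if $s_i\notin S'$ for some $i\in D$.
\end{itemize}
\end{Lemma}

\begin{proof}
Identify each $2k$-subset of $[n]$ with $[2k]$ in increasing order, and classify it according to which pairs of its $k$-subsets have equal colors. The number of classes is bounded in terms of $k$. So for large $n$, Ramsey's theorem gives $2\ell+2k$ elements whose $2k$-subsets all lie in one class. Let $G$ consist of the smallest $2\ell$ of them. For $k$-sets $S,S'\subset G$, we can pad $S\cup S'$ to size $2k$ with the remaining, larger elements. Therefore, whether $S$ and $S'$ have the same color depends only on the \textit{order type} of the pair, that is, on the positions of $S$ and $S'$ inside $S\cup S'$.

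In particular, for each $i$, the $k$-subsets of $G$ that differ only in their $i$-th elements either always or never have the same color. Let $D$ be the set of those $i$ for which they never do. Let $H$ consist of the first, third, \dots, $(2\ell-1)$-th elements of $G$.

For (i), take the least $i$ with $s_i\ne s'_i$, say, $s_i<s'_i$. Replacing $s'_i$ by $s_i$ changes only the $i$-th element of $S'$, and it preserves the color since $i\notin D$. Repeat this until the two sets coincide.

For (ii), obtain $S''$ from $S$ by replacing $s_i$ with the next element of $G$. Neither of these two elements belongs to $S'$, so the pairs $(S,S')$ and $(S'',S')$ have the same order type. If $S$ had the color of $S'$, then so would $S''$. But $S$ and $S''$ have different colors, since $i\in D$.
\end{proof}

Take $n$ from Lemma~\ref{ER} with $k=2m-1$ and $\ell=2k$. Given a coloring of $\R^n$, assign to each $k$-set $S\subset[n]$ the color of the point $\frac1{\sqrt2}\sum_{s\in S}\mathbf e_s$, where $\mathbf e_1,\dots,\mathbf e_n$ is the standard basis. Let $H$ and $D$ be given by the lemma. The sets with one element from each pair $\{h_{2i-1},h_{2i}\}$, $i\in[k]$, correspond to the vertices of a copy of $I^k$. Either $D$ or $[k]\setminus D$ contains an $m$-set $J$. Fixing the choices in the pairs with $i\notin J$, we get a copy of $I^m$. It is monochromatic by (i) if $J\cap D=\varnothing$, and rainbow by (ii) if $J\subset D$. \qed

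\section{Maximum norm} \label{Sec3}

We encode the points of $M$ by pairwise disjoint $k$-sets, because Lemma~\ref{ER} makes any such family in $H$ monochromatic or rainbow. As in the classical Fr\'echet embedding, the coordinates will be $1$-Lipschitz functions on $M$. Turning $k$-sets into vectors with a fixed pattern of values is in the spirit of Matou\v sek and R\"odl~\cite{MR}.

\subsection{Raising one value at a time}

We may assume that $|M|\ge2$ and $M\subset[0,C]^d$. Let $\delta$ be the least distance between distinct points of $M$. Call a function $f:M\to\R$ \textit{short} if $f(\x)\le f(\y)+\|\x-\y\|_\infty$ for all $\x,\y\in M$. The functions
\[
f_0=0,\qquad f_j(\x)=x_j+(j-1)C\quad(j\in[d]),\qquad f_{d+1}=dC
\]
are short, and $f_0\le f_1\le\dots\le f_{d+1}$. Choose \textit{levels} $0=w_0<w_1<\dots<w_k=dC$ that include all values of these functions and satisfy $w_{i+1}-w_i\le\delta$.

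\begin{Claim} \label{raise}
There is a sequence of short functions $f_0=g_0,g_1,\dots,g_\ell=f_{d+1}$, containing every $f_j$, in which each step raises the value at a single point from one level to the next.
\end{Claim}

\begin{proof}
Let $g$ be the current function and $f$ be the first $f_j$ not yet reached, so that $g\le f$. Among the points where $g<f$, choose $\x$ with the least $g(\x)$, and raise this value to the next level $w\le f(\x)$. We only have to check that $w\le g(\y)+\|\x-\y\|_\infty$ for $\y\ne\x$. If $g(\y)<f(\y)$, this follows from $w\le g(\x)+\delta\le g(\y)+\delta$. If $g(\y)=f(\y)$, it follows from $w\le f(\x)$, as $f$ is short.
\end{proof}

\subsection{Proof of Theorem~\ref{max}}

In Claim~\ref{raise}, each point is raised exactly $k$ times, so $\ell=k|M|$. Take $n$ from Lemma~\ref{ER} for these $k$ and $\ell$. For a $k$-set $S\subset[n]$, let $\vv(S)\in\R^n$ be the vector whose $t$-th coordinate is $w_{|S\cap[t]|}$. Given a coloring of $\R^n$, assign to $S$ the color of $\vv(S)$, and let $H$ and $D$ be given by the lemma. For $\x\in M$, put
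\[
S_\x=\{h_u:\ \text{the value at $\x$ is raised in step $u$}\}.
\]
These are pairwise disjoint $k$-subsets of $H$. So the points $\vv(S_\x)$ form a monochromatic set if $D=\varnothing$, and a rainbow set otherwise.

The $t$-th coordinate of $\vv(S_\x)$ equals $g_u(\x)$, where $u=|H\cap[t]|$. Every $u\in[\ell]$ occurs in this way, and $g_0$ is constant. Hence
\[
\|\vv(S_\x)-\vv(S_\y)\|_\infty=\max_{0\le u\le\ell}|g_u(\x)-g_u(\y)|=\|\x-\y\|_\infty,
\]
because all the $g_u$ are short and $f_1,\dots,f_d$ are among them. Thus our set is an isometric copy of $M$. \qed

\section{Concluding remarks} \label{Sec4}

\noindent\textbf{Triangles in the plane.}
For an equilateral triangle, the dimension in Theorems~\ref{acute} and~\ref{all} cannot be lowered, as the two-coloring of the plane by alternating strips shows~\cite{EGMRSS}. For all other triangles, $\R^2\MR T$ was suggested in~\cite{GST} and conjectured in~\cite{RS}. Our configurations need a whole plane of points equidistant from $A$ and $B$, so they do not address this conjecture.

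\medskip
\noindent\textbf{Quantitative bounds.}
Our proof of Theorem~\ref{cube} applies Ramsey's theorem to sets of size $4m-2$, and so it bounds $n$ by a tower of height $O(m)$. This is weaker than the quadruple exponential bound mentioned in~\cite[Section~4]{GST}.

\medskip
\noindent\textbf{The maximum norm.}
Section~\ref{Sec3} is about as long as the deduction of Theorem~\ref{max} in~\cite{GST}. The simplification there lies in the prerequisites: no form of the Hales--Jewett theorem is needed.

\begin{thebibliography}{99}

\bibitem{CX} X.~Cheng, Z.~Xu, \textit{Euclidean Gallai--Ramsey for various configurations}, Discrete Comput. Geom. (2025); arXiv:2305.18218.

\bibitem{EGMRSS} P.~Erd\H os, R.~L.~Graham, P.~Montgomery, B.~L.~Rothschild, J.~Spencer, E.~G.~Straus, \textit{Euclidean Ramsey theorems I}, J. Combin. Theory Ser. A 14 (1973), 341--363.

\bibitem{ER50} P.~Erd\H os, R.~Rado, \textit{A combinatorial theorem}, J. London Math. Soc. 25 (1950), 249--255.

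\bibitem{Fang} Y.~Fang, G.~Ge, Y.~Shu, Q.~Xu, Z.~Xu, D.~Yang, \textit{Canonical Ramsey: triangles, rectangles and beyond}, arXiv:2510.11638.

\bibitem{GST} P.~Geh\'er, A.~Sagdeev, G.~T\'oth, \textit{Canonical theorems in geometric Ramsey theory}, Combinatorial Theory 5 (2025); arXiv:2404.11454.

\bibitem{MOW} Y.~Mao, K.~Ozeki, Z.~Wang, \textit{Euclidean Gallai--Ramsey theory}, arXiv:2209.13247.

\bibitem{MR} J.~Matou\v sek, V.~R\"odl, \textit{On Ramsey sets in spheres}, J. Combin. Theory Ser. A 70 (1995), 30--44.

\bibitem{MM} L.~Moser, W.~Moser, \textit{Solution to Problem 10}, Canad. Math. Bull. 4 (1961), 187--189.

\bibitem{PV} H.~J.~Pr\"omel, B.~Voigt, \textit{Canonical partition theorems for parameter sets}, J. Combin. Theory Ser. A 35 (1983), 309--327.

\bibitem{Ram} F.~P.~Ramsey, \textit{On a problem of formal logic}, Proc. London Math. Soc. (2) 30 (1930), 264--286.

\bibitem{RS} T.~Rauch-M\"uller, A.~Sagdeev, \textit{Monochromatic or rainbow triangles in the triangular lattice}, arXiv:2611.13066.

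\bibitem{Sag} A.~Sagdeev, \textit{Ramsey sets are canonically Ramsey}, arXiv:2611.20270.

\bibitem{Shaw1} B.~Randall Shaw, \textit{Cuboids are canonically Ramsey}, arXiv:2603.02189.

\bibitem{Shaw2} B.~Randall Shaw, \textit{Products of simplices are canonically Ramsey}, arXiv:2607.15264.

\end{thebibliography}

\end{document}
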